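\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Islands in fluid equilibria without stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a curved, reflection-symmetric periodic channel, every nonzero steady Euler flow with trivial homology and a Lipschitz vorticity profile has an island, whether or not it is stable. For channels without symmetry, we show that stagnation forces islands both generically and under explicit conditions on the walls, again without stability. Smooth counterexamples show that the remaining hypotheses are needed. In particular, the first statement fails on every symmetric channel for H\"older profiles.
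\end{abstract}
\maketitle

Let $G<H$ be smooth functions on $\T=\R/2\pi\mathbb Z$. Their graphs are the walls of the periodic channel
\[
D=D_{G,H}=\{(x,y)\ :\ x\in\T,\ G(x)\le y\le H(x)\},
\]
which we call \emph{curved} unless both functions are constant. For $|h|<1$, the channel $D_h:=D_{-1-h,1+h}$ is symmetric about its centerline. By a \emph{steady state} we mean a solution $u=\nabla^\perp\psi=(-\psi_y,\psi_x)\in C^1(D)$ of
\begin{equation}\label{euler}
u\cdot\nabla u=-\nabla p,\quad \nabla\cdot u=0\quad\text{in } D,\qquad u\cdot\hat n=0\quad\text{on }\pa D,
\end{equation}
whose vorticity $\omega=\Delta\psi$ is Lipschitz. It has \emph{profile} $F$ if $\omega=F(\psi)$ throughout $D$. It has \emph{trivial homology} if it is orthogonal to the harmonic fields tangent to $\pa D$, or equivalently if $\psi$ has the same value on both walls \cite{DG}. An \emph{island} is a contractible, nonconstant periodic orbit of $u$.

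Drivas and Ginsberg \cite{DG} showed that a nonzero steady state with trivial homology on a curved $D_h$ has an island if its profile is Lipschitz and obeys the stability condition $F'>-\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue. Stability is used there to make $\psi$ even in $y$. Without it, solutions need be neither unique nor symmetric. We show that the islands are there all the same.

\begin{theorem}\label{main}
Let $u$ be a steady state on $D_h$ with trivial homology and an arbitrary profile $F$. Then $u$ has an island or vanishes on a horizontal line $\T\times\{y_0\}\subset D_h$. If $F$ is Lipschitz, $h'\not\equiv0$ and $u\not\equiv0$, then $u$ has an island.
\end{theorem}

On the flat channel, the steady states without islands are exactly the shear flows. This is due to Gui, Xie and Xu \cite{GXX}, following \cite{HN17,DN}. On curved channels, flows that do not stagnate can be free of islands \cite{CDG}. For those that do, the strongest result we know is that of Drivas, Ginsberg and Nualart \cite{DGN}: given $F\in C^4$ with $F'>-\lambda_1$, stagnation forces islands on an open dense set of channels. They also treat channels with one flat wall and certain small perturbations of the flat channel, and they observe that exceptional curved channels exist. The next two theorems need neither stability nor any assumption on the homology. The first asks only that
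\begin{equation}\label{lip}
|\nabla\omega|\le C|u|\quad\text{a.e. in }D,
\end{equation}
which holds whenever there is a Lipschitz profile.

\begin{theorem}\label{walls}
Let $u\not\equiv0$ be a steady state on a curved channel $D_{G,H}$ which satisfies \eqref{lip} and vanishes at an interior point. Then $u$ has an island if either
\begin{enumerate}
\item[(a)] some translation or reflection of $\T$ preserves exactly one of $G$ and $H$, or
\item[(b)] for some $x_0<x_1$, both $G$ and $H$ are even about $x_0$ and about $x_1$, and on $[x_0,x_1]$ one of them is nondecreasing and the other nonincreasing.
\end{enumerate}
\end{theorem}

This covers any two sinusoidal walls, of any amplitudes, unless they have the same wavenumber and are in phase. In particular it covers the Hahm--Kulsrud channel $D_{a\cos x}$ \cite{HK}, with any current.

\begin{theorem}\label{generic}
Fix $F\in C^1(\R)$, smooth functions $G_0$ and $H$, and a finite-dimensional space $\mathcal P$ of trigonometric polynomials. For all $G\in G_0+\mathcal P$ with $G<H$, outside a set of Hausdorff dimension at most $3$, every nonzero steady state on $D_{G,H}$ with profile $F$ and an interior stagnation point has an island.
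\end{theorem}

The bound does not depend on $\dim\mathcal P$, and the exceptional set serves for all boundary values of $\psi$ at once. In particular the good channels are dense. Unlike \cite{DGN}, we do not assert that they form an open set.

One would like to go further in Theorem \ref{main}, by dropping the profile altogether or by replacing trivial homology with stagnation. Both strengthenings are false, even for smooth flows.

\begin{theorem}\label{sharp}
There are nonzero steady states $u\in C^\infty(D_h)$ without islands of each of the following kinds.
\begin{enumerate}
\item[(a)] For \emph{every} $h$: a state with trivial homology which vanishes only on $\{y=0\}$ and has a profile that is $C^\alpha$ for all $\alpha<1$. The profile is smooth away from $\psi=0$, near which $|F'(\psi)|\le C|\log\psi|^{10}$.
\item[(b)] For some nonconstant analytic $h$: a state with a $C^\infty$ profile which vanishes on an interior curve.
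\item[(c)] For some nonconstant analytic $h$: a state with trivial homology which satisfies \eqref{lip}.
\end{enumerate}
\end{theorem}

\begin{rem}[What remains open]
The profile we construct in (b) oscillates. We do not know whether such an example can satisfy $F'>-\lambda_1$.
\end{rem}

The idea behind Theorems \ref{main}--\ref{generic} is that a flow without islands splits into layers of graphs, and each layer solves a convex variational problem whatever $F$ may be. This convexity takes the place of stability. We start with the direction of the flow on $\Omega:=\{u\ne0\}\subset D$. Equation \eqref{angle} below was used by Hamel and Nadirashvili \cite{HN19}, and was combined with Sard's theorem on the flat channel in \cite{GXX}.

\begin{lemma}\label{anglelem}
Let $u$ be a steady state without islands. There is $\theta\in C^1(\Omega)$ with $u$ parallel to $(\cos\theta,\sin\theta)$ and
\begin{equation}\label{cone}
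|\theta|\le\arctan\max\{\|G'\|_\infty,\|H'\|_\infty\}.
\end{equation}
Moreover, if $\mathcal O\subset\Omega\setminus\pa D$ is open and connected and $\theta\le\theta_*$ on $\pa\mathcal O\cap\Omega$ for a constant $\theta_*$, then the function $\Theta:=\min\{(\theta-\theta_*)_+,1\}$ is constant on $\mathcal O$. The same holds for $-\theta$.
\end{lemma}

\begin{proof}
By a \emph{loop} we mean a wall, or a component of $\{\psi=c\}$ for a regular value $c$ other than the wall values. Loops are disjoint, non-contractible, embedded circles. By Sard's theorem their points are dense in $\Omega$. Orient each loop so that the region above it lies to its left.

By the theorem of turning tangents, a simple piecewise $C^1$ path in the plane, without cusps, which arrives vertically from $y=-\infty$ and leaves vertically to $y=+\infty$, has total turning zero. Apply this in the universal cover to paths that join a loop at a lowest point and leave it at a highest point. It follows that the tangent angle of the loop has a single-valued continuous branch $\theta$ vanishing at all highest and lowest points. On the walls, $\theta$ equals $\arctan G'$ and $\arctan H'$.

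Take a small flow box at a point of $\Omega$, with a straight transversal $\sigma$ on which $\psi$ is strictly monotone. In the box, let $\vartheta\in(0,\pi)$ be the counterclockwise angle from the line $\R u$ to the direction of $\sigma$. A loop that meets the box meets $\sigma$ once, and $\theta+\vartheta$ is constant along it inside the box. Given two such loops, consider the path that joins the lower one at a lowest point, crosses to the upper one along $\sigma$, and leaves at a highest point. Its total turning is the difference of the two constants, so they agree. Hence $\theta$ extends to a $C^1$ function on $\Omega$, locally equal to a constant minus $\vartheta$.

By \eqref{euler}, $|u|^2\nabla\theta=u_1\nabla u_2-u_2\nabla u_1=\nabla^\perp p$. Thus, weakly in $\Omega$,
\begin{equation}\label{angle}
\nabla\cdot(|u|^2\nabla\theta)=0 .
\end{equation}
Let $\chi=\min\{(|u|/\ve-1)_+,1\}$. The function $\chi\Theta$ is Lipschitz and vanishes on $\pa\mathcal O$, so
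\[
\int_{\mathcal O}\chi|u|^2|\nabla\Theta|^2=-\int_{\mathcal O}\Theta|u|^2\nabla\theta\cdot\nabla\chi\le2\|\nabla u\|_\infty^2\,\big|\{\ve<|u|<2\ve\}\big|.
\]
The right side tends to zero with $\ve$, so $\Theta$ is constant. Finally, each component of $\Omega\setminus\pa D$ contains a loop, hence a zero of $\theta$. Taking $\mathcal O$ to be such a component gives \eqref{cone}.
\end{proof}

We call the components of $\Omega\setminus\pa D$ \emph{layers}.

\begin{prop}\label{layers}
Let $u$ be a steady state without islands. Each layer has the form $\{\Gamma_-(x)<y<\Gamma_+(x)\}$ with Lipschitz $\Gamma_-<\Gamma_+$. In it, $\psi_y\neq0$ and $\omega$ is a function of $\psi$. Either $u$ vanishes on the graph of $\Gamma_+$ or $\Gamma_+=H$, and likewise for $\Gamma_-$ and $G$. If $u$ vanishes on both graphs, they are horizontal.
\end{prop}

\begin{proof}
By \eqref{cone}, $\psi_y\ne0$ on $\Omega$ and the loops are uniformly Lipschitz graphs. Let $q\in\Omega$, say with $\psi_y(q)>0$. Choose a vertical segment on which $\psi_y>0$, with endpoints on two loops, and with $q$ in its interior (or as an endpoint, if $q\in\pa D$). Let $A$ be the open region between these loops.

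On the segment, $\omega$ is a Lipschitz function of $\psi$. Every loop in $A$ crosses the segment, and $\omega$ is constant on orbits. By density, $\psi_y\ge0$ in $A$, and the same relation between $\omega$ and $\psi$ holds in $A\cap\Omega$. On $\{u=0\}$ we have $\nabla u=0$ a.e., hence $\omega=0$ and $\nabla\omega=0$ a.e. Therefore $|\Delta\psi_y|\le C\psi_y$ in $A$, and the strong maximum principle gives $\psi_y>0$ in $A$.

So each layer is foliated by closed, uniformly Lipschitz graphs, each a single orbit, and $\Gamma_\pm$ are their supremum and infimum. If $u(q)\ne0$ at a point $q$ of the graph of $\Gamma_+$, then $q$ lies on the top wall. The corresponding region $A$ meets the layer and so is contained in it, whence $\Gamma_+=H$. If $u$ vanishes on both graphs, Lemma \ref{anglelem} with $\theta_*=0$ gives $\theta\equiv0$ in the layer.
\end{proof}

The next lemma says that a wall determines the stagnation curve next to it, in line with a correspondence anticipated in \cite{DGN}. The proof uses the classical von Mises coordinates; see \cite{CHWX} for their use in nozzle flows.

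\begin{lemma}\label{unique}
Fix $H$, a function $F$ and constants $c_0\ne c_1$. There is at most one pair $(\Gamma,\psi)$, with $\Gamma<H$ continuous and $\psi$ of class $C^2$ in $\{\Gamma<y<H\}$ and $C^1$ up to the boundary, such that
\[
\Delta\psi=F(\psi),\ \ \psi_y\ne0\ \text{ in }\{\Gamma<y<H\},\qquad \psi|_{y=H}=c_1,\qquad \psi|_{y=\Gamma}=c_0,\qquad\nabla\psi|_{y=\Gamma}=0 .
\]
\end{lemma}

\begin{proof}
We may assume $c_0<c_1$. Define $Y$ by $\psi(x,Y(x,c))=c$, so that $\nabla\psi=(-Y_x,1)/Y_c$. The equation becomes
\begin{equation}\label{mises}
-\pa_x\Big(\frac{Y_x}{Y_c}\Big)+\pa_c\Big(\frac{1+Y_x^2}{2Y_c^2}\Big)=F(c).
\end{equation}
This reads $-\nabla\cdot(\nabla E)(\nabla Y)=F(c)$ with $E(a,b)=(1+a^2)/(2b)$. For $b>0$, the Hessian of $E$ is positive definite, since $E_{aa}=1/b$ and its determinant is $b^{-4}$. If $\tilde Y$ comes from a second pair, the right sides of the two equations cancel, and
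\[
\int_{c_0+\ve}^{c_1-\ve}\!\!\int_\T\big(\nabla E(\nabla Y)-\nabla E(\nabla\tilde Y)\big)\cdot\nabla(Y-\tilde Y)\,\rmd x\,\rmd c
=\frac12\Big[\int_\T\big(|\nabla\tilde\psi|^2-|\nabla\psi|^2\big)(Y-\tilde Y)\,\rmd x\Big]_{c_0+\ve}^{c_1-\ve},
\]
where each gradient on the right is evaluated on its own streamline. As $\ve\to0$, these gradients tend to zero at the lower limit and $Y-\tilde Y$ tends to zero at the upper limit. Hence $\nabla Y=\nabla\tilde Y$, and so $Y=\tilde Y$.
\end{proof}

We also use Carleman's unique continuation theorem \cite{C}: if $w\in H^2_{\rm loc}$ satisfies $|\Delta w|\le C|w|$ in a connected open set and vanishes on a nonempty open subset, then $w\equiv0$. The following consequence is essentially \cite[Lemma 3]{DG}.

\begin{lemma}\label{uc}
A nonzero steady state satisfying \eqref{lip} on a curved channel vanishes neither on a nonempty open set nor on a horizontal line.
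\end{lemma}

\begin{proof}
Since $u\cdot\nabla\omega=0$, \eqref{lip} gives $\Delta u=\nabla^\perp\omega=Vu$ with $V$ a bounded scalar function. This excludes open sets. If $u$ vanishes on a horizontal line, then so do $\pa_xu_2$ and $\pa_yu_2=-\pa_xu_1$. Extending $u_2$ by zero across a piece of the line, we get $u_2\equiv0$. Then $\psi_x\equiv0$, so $\psi$ is constant near any point where a wall has nonzero slope. This has just been excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $u$ has no island and vanishes on no horizontal line. By Proposition \ref{layers}, each layer is bounded by a wall, so there are one or two layers. With only one, $\psi$ would take different values on the two walls. So there are two, $\{-1-h<y<\Gamma_-\}$ and $\{\Gamma_+<y<1+h\}$, with $\Gamma_-\le\Gamma_+$. On $\{\Gamma_-\le y\le\Gamma_+\}$ we have $u=0$, and $\psi$ is constant.

The pairs $(\Gamma_+,\psi(x,y))$ and $(-\Gamma_-,\psi(x,-y))$ now solve the same problem in Lemma \ref{unique}. Thus $\Gamma_+=-\Gamma_-$, so $\Gamma_-\le0\le\Gamma_+$ and $u$ vanishes on $\{y=0\}$, a contradiction. The second assertion follows from Lemma \ref{uc}.
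\end{proof}

For general channels we need the following description of the exceptional flows.

\begin{prop}\label{twolayers}
Let $u\not\equiv0$ be a steady state without islands on a curved channel, which satisfies \eqref{lip} and vanishes at an interior point. Then its interior zeros form a nonconstant graph $\Gamma$ with $G<\Gamma<H$. The function $\psi_y$ has opposite strict signs in the two layers, and does not vanish identically on either wall.
\end{prop}

\begin{proof}
By Lemma \ref{uc} and Proposition \ref{layers}, the union of the layers is dense, and each layer is bounded by a wall on which $u\not\equiv0$. As there is an interior zero, there are two layers with a common boundary $\Gamma$, which is not horizontal. If $\psi_y$ had the same sign in both, its vanishing on $\Gamma$ would violate the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{walls}]
Suppose there is no island, and let $\Gamma$ be as above. Let $R$ be an isometry of $\T$ that preserves one wall, say $H$, and put $\psi_R(x,y)=\psi(Rx,y)$. By Lemma \ref{unique}, $\Gamma\circ R=\Gamma$ and $\psi_R=\psi$ above $\Gamma$. Below $\Gamma$, $\omega$ is a Lipschitz function of $\psi$, by \eqref{lip}. So $|\Delta(\psi-\psi_R)|\le C|\psi-\psi_R|$ wherever both functions are defined, and they agree there by unique continuation. Since $\psi$ is strictly monotone in $y$ below $\Gamma$, this forces $G\circ R=G$. This proves (a).

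In case (b), the same argument shows that $\psi$ is even about $x_0$ and $x_1$, so $\theta=0$ on these vertical lines. Apply Lemma \ref{anglelem} with $\theta_*=0$ to the part of each layer between them. There the streamlines are monotone in the same sense as the adjacent wall. Being a limit of streamlines from both layers, $\Gamma$ is constant on $[x_0,x_1]$, and hence everywhere by reflection. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Flat channels contribute a set of dimension at most one. Let $\mathcal E$ be the set of pairs $(G,\psi)$ as in Proposition \ref{twolayers}, with profile $F$ and $G\in G_0+\mathcal P$. Metrize it by the uniform distance $|\cdot|$ for $G$ and the $C^1$ distance for $\psi$, after rescaling each vertical segment to $[0,1]$. Let $\mathbf c\in\R^3$ list the values of $\psi$ on the two walls and on $\Gamma$. We claim that each $(G,\psi)\in\mathcal E$ admits an integer $m$ such that
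\begin{equation}\label{claim}
|\tilde G-G|\le m|\tilde{\mathbf c}-\mathbf c|\quad\text{for all $(\tilde G,\tilde\psi)\in\mathcal E$ within distance $1/m$ of $(G,\psi)$.}
\end{equation}
Since $\mathcal E$ is separable, it is then a countable union of sets on which $G$ is a Lipschitz function of $\mathbf c$, and the theorem follows.

To prove \eqref{claim} we linearize, as in \cite{DGN}. If it fails, there are $(G_n,\psi_n)\to(G,\psi)$ with $|G_n-G|>n|\mathbf c_n-\mathbf c|$. Put $D_n=D\cap D_{G_n,H}$ and
\[
\delta_n=|G_n-G|+\sup_{D_n}|\psi_n-\psi|,\qquad w_n=(\psi_n-\psi)/\delta_n .
\]
Along a subsequence, $(G_n-G)/\delta_n\to g\in\mathcal P$. The boundary values of $w_n$ converge uniformly, to $0$ at the top and to $-g\psi_y$ at the bottom. Both $w_n$ and $\Delta w_n$ are bounded, and the $D_n$ are uniformly Lipschitz. By interior estimates and barriers, a subsequence satisfies $\sup_{D_n}|w_n-w|\to0$, where $w\in C(D)$ has these limiting boundary values and
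\[
\Delta w=F'(\psi)w,\qquad |g|+\sup|w|=1 .
\]
Say $\psi$ attains its minimum on $\Gamma$. For large $n$, $\psi_n$ attains its minimum on $\Gamma_n$, and $\Gamma_n\to\Gamma$ uniformly. Hence $w_n\ge-1/n$ on $\Gamma$ and $w_n\le1/n$ on $\Gamma_n$, so $w=0$ on $\Gamma$.

In the upper layer, $w\in H^1_0$, and $\psi_y$ is a positive solution of the same equation. Picone's identity and Fatou's lemma give
\[
\int\psi_y^2|\nabla(w/\psi_y)|^2\le\int\big(|\nabla w|^2+F'(\psi)w^2\big)=0
\]
over that layer. So $w$ is a multiple of $\psi_y$ there. The multiple is zero because $\psi_y\not\equiv0$ on the top wall. By unique continuation $w\equiv0$. Then $g\psi_y=0$ on the bottom wall, so $g$ vanishes on an interval, and $g=0$. This contradicts the normalization.
\end{proof}

It remains to construct the examples. In the first, unique continuation from the centerline fails, in the spirit of Pli\'s's example for H\"older coefficients \cite{P}. The speed oscillates so strongly as $y\to0$ that the waviness of the streamlines dies out completely.

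\begin{proof}[Proof of Theorem \ref{sharp}(a)]
We work in $\{0<y<H\}$ with $H=1+h$, and reflect at the end. Let $\ell=\frac16\min H$ and let $\lambda$ be large. The constants $C,c>0$ do not depend on $\lambda$.

\step{Step 1: The background shear.}
On $(0,\ell]$ define
\[
\rho(y)=y^{1+4\sin\log y},\qquad 2r=\frac1{4\rho}-\rho-\frac{\rho'}\rho,\qquad W(y)=\exp\Big(-\int_y^\ell\rho\Big).
\]
Set $W=1$ for $y\ge\ell$. Extend $r$ smoothly so that it is independent of $\lambda$ on $(0,2\ell]$, nonpositive on $[2\ell,3\ell]$, equal to $-\lambda$ on $[3\ell,\infty)$, and satisfies $|r|+|r'|\le C\lambda$ on $[\ell,\infty)$. Let $U=\exp\int_\ell^yr$ and $\Psi=\int_0^yU$. Then $\Psi=\Psi_\infty-U/\lambda$ for $y\ge3\ell$, where $\Psi_\infty=\Psi(\infty)$. By the choice of $r$,
\begin{equation}\label{W}
(U^2W')'=\tfrac14U^2W\ \text{ on }(0,\ell),\qquad (U^2W')'\le\tfrac14U^2W\ \text{ weakly on }(0,\infty).
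\end{equation}
We have $y^5\le\rho\le y^{-3}$. For small $y$, the interval $[y,e^{3\pi}y]$ contains subintervals of length $cy$ on which $\rho(s)\ge s^{-2}$ and $\rho(s)\le s^4$, respectively. Thus $c/y\le\int_y^\ell\rho\le y^{-2}$ and $\int_y^\ell\rho^{-1}\ge cy^{-3}$, which gives
\begin{equation}\label{flat}
U+W\le Ce^{-c/y}.
\end{equation}
Near zero, each derivative of $r$ is bounded by a power of $1/y$. With $m(y)=\lambda y^{-5}$, on $(0,3]$ we have $|r|+W'/W\le Cm$, $|r'|\le Cm^2$ and $m^3W\le C\lambda^3$.

\step{Step 2: A linear estimate.}
Fix a nonzero bump function $b\ge0$ supported in $(\ell,2\ell)$. For $g$ continuous on $\T\times(0,3]$, let $\|g\|=\sup|g|/W$. We construct a function $\xi$ and a number $a$, both linear in $g$, with
\begin{equation}\label{lin}
\Delta\xi+2r\xi_y=g+ab,\qquad \xi_y|_{y=3}=0,\qquad|a|\le C\|g\|,\qquad|\xi|+m^{-1}|\nabla\xi|\le C\|g\|W .
\end{equation}
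Expand in Fourier series in $x$. For $k\ne0$, \eqref{W} shows that $2k^{-2}\|g\|W$ is a barrier for the $k$th equation. Solving on $(\ve,3)$ with $\xi_k(\ve)=0$ and letting $\ve\to0$, we obtain $|\xi_k|\le Ck^{-2}\|g\|W$.

For $k=0$, choose $a$ so that $\int_0^3U^2(g_0+ab)=0$, and set
\[
\xi_0(0)=0,\qquad\xi_0'=U^{-2}\int_0^yU^2(g_0+ab)=-U^{-2}\int_y^3U^2(g_0+ab).
\]
By \eqref{W}, $|\xi_0'|\le4\|g\|W'$ on $(0,\ell)$. Elsewhere $|\xi_0'|\le C\|g\|$, since $U$ is nonincreasing beyond $2\ell$. Summing over $k$ bounds $\xi$. Elliptic estimates on balls of radius $c/m$ (half-balls at $y=3$) then bound $\nabla\xi$.

\step{Step 3: The nonlinear problem.}
Let $\|g\|\le\lambda^{-4}$, take $(\xi,a)$ from \eqref{lin}, and put $S=y+\xi$. Define $F$ by $F(\Psi(s))=U(s)(r(s)+ab(s))$. It equals $\lambda^2(\psi-\Psi_\infty)$ on $[\Psi(3\ell),\Psi_\infty)$. We extend it by this formula to the right and by zero to the left. Let $\varphi\ge0$ solve
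\[
\Delta\varphi=\lambda^2\varphi\ \text{ in }\{0<y<H\},\qquad\varphi|_{y=0}=0,\qquad\varphi|_{y=H}=U(S)/\lambda .
\]
Let $\zeta(y)\in[0,1]$ be a cutoff equal to $0$ for $y\le4\ell$ and to $1$ for $y\ge5\ell$. Then $\psi:=\Psi(S)+\zeta\varphi$ equals $\Psi_\infty$ on the wall, and
\[
\Delta\psi-F(\psi)=U(S)\big(\Delta\xi+r(S)(2\xi_y+|\nabla\xi|^2)-ab(S)\big)+[\Delta,\zeta]\varphi .
\]
So $\Delta\psi=F(\psi)$ if $g$ is a fixed point of
\[
\mathcal N(g)=-r(S)|\nabla\xi|^2-2\big(r(S)-r(y)\big)\xi_y+a\big(b(S)-b(y)\big)-U(S)^{-1}[\Delta,\zeta]\varphi .
\]
The first three terms are bounded by $Cm^3W^2\|g\|^2$. On our ball they have norm $O(\lambda^{-5})$ and, in the same way, Lipschitz constant $O(\lambda^{-1})$. The last term is supported in $\{4\ell\le y\le5\ell\}$. There $U(S)\ge cU(5\ell)$, while the maximum principle and interior estimates give $|\varphi|+|\nabla\varphi|\le C\lambda^2U(6\ell)$. The same estimates apply to differences, so this term has norm and Lipschitz constant $O(\lambda^3e^{-\lambda\ell})$. Hence $\mathcal N$ is a contraction of the ball for large $\lambda$.

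\step{Step 4: Properties of the solution.}
By elliptic regularity, $\psi$ is smooth for $0<y\le H$. Rescaled Schauder estimates bound each derivative of $\xi$ by a power of $1/y$. By \eqref{flat}, $\psi$ vanishes to infinite order at $y=0$. Its even extension is therefore a smooth steady state with profile $F$ and trivial homology. For small $s$ we have $F'(\Psi(s))=r'+r^2=O(s^{-10})$ and $1/s\le C|\log\Psi(s)|$, which gives the bound on $F'$.

The estimates of Step 3 give $\psi_y>0$ for $0<y\le5\ell$, and $\psi<\Psi_\infty$ on $\{y=5\ell\}$. Above this line, $\psi-\Psi_\infty$ and $\psi_y$ are annihilated by $\Delta-\lambda^2$. Hopf's lemma gives $\psi_y>0$ on the wall, and the maximum principle then gives $\psi_y>0$ in between. Thus all streamlines are graphs.
\end{proof}

For (b), the layers on the two sides of a wavy stagnation curve must end in mirror-image walls. At the linear level this is impossible, since both walls move in phase with the curve. We choose a shear in which the second and third harmonics are amplified so much that their interaction reverses the first.

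\begin{proof}[Proof of Theorem \ref{sharp}(b) and (c)]
We write $A\asymp B$ when $A/B$ lies between two positive constants.

\step{Step 1: The equations.}
Let $U$ be smooth on $[0,\infty)$, positive for $s>0$, and equal to $s$ on some interval $[0,L]$. Put $r=U'/U$, $\Psi=\int_0^sU$ and $F(\Psi)=U'$. Then $F$ is smooth and equals $1$ near zero. We seek a layer in which $\{\psi=\Psi(s)\}$ is a graph $y=Y(x,s)$. Write $v=Y_x$ and $|u|^2=U^2(1-2P)$, so that $Y_s=\Lambda:=\sqrt{(1+v^2)/(1-2P)}$. By \eqref{mises}, the equations for $X=(v,P)$ are
\begin{equation}\label{sys}
v_s=\pa_x\Lambda,\qquad(U^2P)_s=-U^2\pa_x(v/\Lambda).
\end{equation}
It suffices to find small solutions $X^\pm$ on $\T\times[0,d_\pm]$, analytic in $x$, with $v^\pm$ odd and $P^\pm$ even, such that
\begin{equation}\label{match}
v^+(\cdot,0)=-v^-(\cdot,0)\not\equiv0,\qquad v^+(\cdot,d_+)=v^-(\cdot,d_-).
\end{equation}
Indeed, let $Y^\pm=\int_0^xv^\pm(x',0)\rmd x'+\int_0^s\Lambda^\pm\rmd s'$, and set $\psi=\Psi(s)$ on the graphs $y=\pm Y^\pm(x,s)$. The two layers meet at $s=0$, where $\nabla\psi=0$. Near this curve $\psi$ is $C^1$ and solves $\Delta\psi=1$ on both sides, so it is smooth. There are no islands. After a vertical translation the walls are mirror images, and by \eqref{cone} they are not flat. For a large integer $N$, the function $\psi(Nx,Ny)$ lives on a channel $D_h$ with $|h|<1$.

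Write $\Lambda=1+P+f$ and $v/\Lambda=v+g$, so that $f=\frac12(v^2+3P^2)$ and $g=-vP$ up to cubic terms. Expand
\[
(v,g)=-\sum_{k\ge1}(w_k,g_k)\sin kx,\qquad(P,f)=(0,f_0)+\sum_{k\ge1}(P_k,f_k)\cos kx .
\]
For $X_k=(w_k,P_k)$, the system \eqref{sys} reads
\begin{equation}\label{modes}
w_k'=k(P_k+f_k),\qquad P_k'+2rP_k=k(w_k+g_k).
\end{equation}
We call $(f_k,g_k)$ the source of mode $k$. Without source, the bounded solution is $\Phi_k=(\phi_k,\rho_k\phi_k)$, where
\[
\phi_k=\exp\int_0^sk\rho_k,\qquad\rho_k'=k(1-\rho_k^2)-2r\rho_k .
\]
On $[0,L]$, $\phi_k=\sinh(ks)/(ks)$ and $\rho_k=\coth ks-1/(ks)$. With a source, $Q_k:=P_k-\rho_kw_k$ and $w_k$ are given by
\begin{equation}\label{duh}
Q_k=\frac k{U^2\phi_k}\int_0^sU^2\phi_k\,(g_k-\rho_kf_k),\qquad\Big(\frac{w_k}{\phi_k}\Big)'=\frac{k(Q_k+f_k)}{\phi_k}.
\end{equation}

\step{Step 2: The choice of $U$.}
Let $\ve$ be small, $L\ge1/\ve$ and $\kappa\in(0,1)$. Take
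\[
r=\ve\cos6s+\ve^2\kappa\ \text{ for }s\ge L+1,\qquad|r|\le2\ve\ \text{ on }[L,L+1].
\]
Then $U(s')\le CU(s)$ for $s'\le s$. The function $\sigma=\rho_k-1$ solves $\sigma'+2k\sigma=-2r-2r\sigma-k\sigma^2$. For $s\ge L$ it stays in $\{|\sigma|\le3\ve/k\}$, where solutions approach each other at rate $e^{-ks}$. So $\rho_k$ approaches a periodic solution. If $\beta_k$ is the mean of that solution, then uniformly in $k$ and $L$,
\begin{equation}\label{floq}
\phi_k(s)/\phi_k(s')\asymp e^{k\beta_k(s-s')},\qquad s,s'\ge L .
\end{equation}
The periodic solution has $\sigma=\ve\sigma_k+O(\ve^2/k)$, where $\sigma_k'+2k\sigma_k=-2\cos6s$. Denoting means by $\langle\cdot\rangle$, we have $\langle\sigma_k^2\rangle=1/(2k^2+18)$ and $\langle\sigma_k\cos6s\rangle=-k\langle\sigma_k^2\rangle$. Averaging the equation for $\sigma$ gives, uniformly in $k$,
\[
\beta_k=1+\frac{\ve^2}{156}\Big(\frac{39}{k^2+9}-\frac{156\kappa}k\Big)+O(\ve^3).
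\]
At $\kappa=5/156$ the bracket equals $-\frac{11}{10}$ for $k=1$, equals $\frac12$ for $k=2,3$, and lies in $[-1,\frac38]$ for $k\ge4$. By the intermediate value theorem, we can choose $\kappa=5/156+O(\ve)$ so that
\[
\beta:=\beta_2=\beta_3=\max_k\beta_k>1,\qquad\beta_1<\inf_{k\ge2}\beta_k\le1 .
\]
Fix $\beta_1<b_+<b'<\inf_{k\ge2}\beta_k$, and put $\delta=(b_+-\beta_1)/60$ and $b_-=\beta+\delta$. The rates $\beta_k$ and $b_\pm$ are all close to $1$. Combining \eqref{floq} with the formulas on $[0,L]$, we get for $0\le s'\le s$
\begin{equation}\label{rates}
\frac{\phi_k(s)}{\phi_k(s')}\le Ce^{k\beta(s-s')}\ \ (k\ge1),\qquad\frac{\phi_k(s)}{\phi_k(s')}\ge\frac1Ce^{kb'(s-s')}\ \ (k\ge2),\qquad\phi_k\asymp e^{k\beta_ks}\ \ (k\le3),
\end{equation}
with constants that may depend on $L$ but not on $k$. By \eqref{duh}, if $k\le3$ and the source is $O(e^{\mu s})$ with $0<\mu\ne k\beta_k$, then the solution with $w_k(0)=0$ is
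\begin{equation}\label{resp}
J\Phi_k+O(e^{\mu s})
\end{equation}
for a constant $J$, and we may take $J=0$ if $\mu>k\beta_k$.

\step{Step 3: Three interactions.}
Let $R_{11}$, $R_{12}$ and $R_{23}$ solve \eqref{modes} for $k=2$, $3$ and $1$ respectively, with $w_k(0)=0$, where the source of $R_{ij}$ is the quadratic term generated by $\Phi_i$ and $\Phi_j$. By \eqref{resp},
\[
R_{11}=J_2\Phi_2+O(\phi_1^2),\qquad R_{12}=J_3\Phi_3+O(\phi_1\phi_2),\qquad R_{23}=\phi_2\phi_3\,(K,\tilde K)
\]
with $K,\tilde K$ bounded. We claim that for $\ve$ small and then $L$ large, $J_2J_3\ne0$ and $K$ is asymptotic to a nonconstant $\frac\pi3$-periodic function $K_*$.

On $[0,L]$ the interactions are explicit. To second order in $\gamma$, the solution of $\Delta\psi=1$ with zero Cauchy data on $y=\gamma(x)$ is $\frac12y^2-|\pa_x|^{-1}\sinh(y|\pa_x|)\gamma+\frac12\cosh(y|\pa_x|)\gamma^2$. To the same order, its streamlines are
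\[
Y=s+\eta+\eta\eta_s+\frac{\eta^2-\cosh(s|\pa_x|)\gamma^2}{2s},\qquad\eta=\frac{\sinh(s|\pa_x|)}{s|\pa_x|}\gamma .
\]
Take $\gamma$ proportional to $\cos x+\frac12\cos2x$, and use $P_k=w_k'/k-f_k$. At $s=L$ we find $R_{11}=-\Phi_2+O(\phi_1^2)$ and $R_{12}=-\frac94\Phi_3+O(\phi_1\phi_2)$, uniformly in $L$. At that point $\phi_1^2/\phi_2$ and $\phi_1\phi_2/\phi_3$ are $O(1/L)$. Integrating \eqref{duh} from $L$ and using \eqref{floq} gives $J_2=-1+O(1/L)$ and $J_3=-\frac94+O(1/L)$.

The source of $R_{23}$ is $\frac12\phi_2\phi_3\,(1+3\rho_2\rho_3,\ \rho_3-\rho_2)$, so
\[
K'+(2\rho_2+3\rho_3)K=\tilde K+\tfrac12(1+3\rho_2\rho_3),\qquad\tilde K'+(2\rho_2+3\rho_3+2r)\tilde K=K+\tfrac12(\rho_3-\rho_2).
\]
For $s\ge L$ this system is exponentially stable and its coefficients are asymptotically periodic. So $(K,\tilde K)$ approaches a periodic solution, which equals $(\frac5{12},\frac1{12})$ at $\ve=0$. Write $K_*=\frac5{12}+\ve K_1+O(\ve^2)$. Eliminating $\tilde K$ at first order gives
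\[
\big((\pa_s+5)^2-1\big)K_1=\tfrac23(\sigma_2'+4\sigma_2)+\tfrac14(\sigma_3'+6\sigma_3)-\tfrac16\cos6s=-2\cos6s .
\]
So $K_1$ is not constant, which proves the claim. From now on $\ve$ and $L$ are fixed.

\step{Step 4: Matching all modes but the first.}
Let $d_-=d\to\infty$, with $0\le d_+-b_-d/b_+\le\pi/3$. Keep $d_\pm$ in fixed classes modulo $\pi/3$, chosen so that
\begin{equation}\label{sign}
J_3\big(K_*(d_+)-K_*(d_-)\big)>0 .
\end{equation}
Constants below do not depend on $d$. For a large constant $M$, put
\[
\tau=e^{-10\delta d},\qquad t_0=\tau e^{-\beta d},\qquad z_\pm(s)=Mt_0e^{b_\pm s},\qquad Z=z_+(d_+).
\]
Then $z_-(d_-)\le Z$ and $Z\asymp\tau^{9/10}$. On $\T\times[0,d_\pm]$ we use the norm $\|q\|=\sum_{k\in\mathbb Z}\sup_sz_\pm^{-|k|}|\hat q_k|$ on continuous functions. It is a Banach algebra norm because $z_\pm\le1$. For $t\in[0,t_0]$ we impose
\[
w_1^\pm(0)=\pm t,\qquad w_k^+(0)=-w_k^-(0),\quad w_k^+(d_+)=w_k^-(d_-)\quad(k\ge2).
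\]
For given sources, the solution of \eqref{duh} with these conditions obeys
\begin{equation}\label{apriori}
\|X^+\|+\|X^-\|\le C\big(t/(Mt_0)+\|(f^+,g^+)\|+\|(f^-,g^-)\|\big),
\end{equation}
with $C$ independent of $M$. To see this, note first that $Q_k$ is controlled because $U^2\phi_k$ is increasing up to a constant factor and $k\int_0^sz_\pm^k\le Cz_\pm^k$. We integrate $w_1^\pm$ forward, using $\beta_1<b_\pm$. For $k\ge2$, integrate $w_k^+$ backward from the value $0$ at $d_+$, and then $w_k^-$ forward from $-w_k^+(0)$. Both steps are bounded uniformly in $k$ by \eqref{rates}, since $b_+<b'$ and $\beta<b_-$. Finally, add $\pm A\Phi_k$ to $X_k^\pm$, where $A=w_k^-(d_-)/(\phi_k(d_+)+\phi_k(d_-))$. This correction is controlled by \eqref{rates} and $z_-(d_-)\le z_+(d_+)$.

Now $f$ and $g$ are power series in $X$ that vanish to second order. For $M$ large, \eqref{apriori} and the contraction principle give a unique small solution, continuous in $t$, with $|X_k^\pm|\le Cz_\pm^k$. In particular it is analytic in $x$. It satisfies \eqref{match} if $t>0$ is a zero of
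\[
\mathsf m(t):=w_1^+(d_+)-w_1^-(d_-).
\]
For fixed $d$, we have $\mathsf m(t)=t(\phi_1(d_+)+\phi_1(d_-))+O(t^2)$, which is positive for small $t>0$. So (b) follows once we show that $\mathsf m(t_0)<0$ for large $d$.

\step{Step 5: Matching the first mode.}
Let $t=t_0$ and write $z=z_\pm$. We have $t\phi_1\le Cz$ and, by the choice of $\delta$, $t\phi_1(d_\pm)=O(Z^7)$. Give a monomial in $X_{k_1},\dots,X_{k_n}$ the weight $k_1+\dots+k_n$. The source of mode $k$ contains only the weights $k,k+2,\dots$, and its terms of weight at least $j$ sum to $O(z^j)$. We apply \eqref{resp} repeatedly, starting from $X_1^\pm=\pm t\Phi_1+O(z^3)$.

For the second mode this gives
\[
X_2^\pm=A_2^\pm\Phi_2+t^2(R_{11}-J_2\Phi_2)+O(z^4),\qquad A_2^\pm=\pm w_2^+(0)+J_2t^2 .
\]
In particular $|A_2^\pm|\phi_2\le Cz^2$. Up to $O(z^5)$, the source of the third mode is then $\pm tA_2^\pm$ times that of $R_{12}$, plus $\pm t^3$ times a fixed function of size $O(\phi_1^3)$. Hence, for a constant $J'$,
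\[
X_3^\pm=A_3^\pm\Phi_3+O(t\phi_1z^2+z^5),\qquad A_3^\pm=\pm\big(w_3^+(0)+J't^3+J_3tA_2^\pm\big).
\]
For $k=2,3$, the condition at the walls yields
\[
A_k^+\phi_k(d_+)-A_k^-\phi_k(d_-)=O(Z^{k+2})=o(\tau^k).
\]
Here $\tau^k\asymp t^k\phi_k(d)$ and $\phi_k(d_+)/\phi_k(d_-)\to\infty$. Since $A_2^++A_2^-=2J_2t^2$, it follows that $A_2^+=o(t^2)$. Then $A_3^++A_3^-=J_3t(A_2^+-A_2^-)=(-2J_2J_3+o(1))t^3$, and likewise $A_3^+=o(t^3)$. Therefore, for both signs,
\begin{equation}\label{amps}
A_2^\pm\phi_2(d_\pm)=(2J_2+o(1))\,t^2\phi_2(d),\qquad A_3^\pm\phi_3(d_\pm)=(-2J_2J_3+o(1))\,t^3\phi_3(d).
\end{equation}

The source of the first mode is the quadratic term generated by $X_2$ and $X_3$, plus $O(z^2|X_1|+z^7)$. This first improves our bound to $|X_1|\le C(t\phi_1+z^5)$. The source is therefore $A_2^\pm A_3^\pm$ times that of $R_{23}$, plus $O(t\phi_1z^2+z^7)$. Thus
\[
w_1^\pm(d_\pm)=A_2^\pm A_3^\pm\,(K\phi_2\phi_3)(d_\pm)+O(Z^7).
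\]
Since $Z^7=o(\tau^5)$, \eqref{amps} gives
\[
\mathsf m(t_0)=\Big(-4J_2^2J_3\big(K_*(d_+)-K_*(d_-)\big)+o(1)\Big)\,t_0^5\,\phi_2(d)\phi_3(d).
\]
By \eqref{sign}, this is negative for large $d$. This proves (b).

\step{Step 6: Removing the current.}
Fix such a $d$, and note that $\Psi(d_-)<\Psi(d_+)$. In the lower layer only, add to $r$ a smooth nonnegative bump supported in $(d-\nu,d)$. Choose its size so that the two wall values of $\psi$ become equal.

Increasing $r$ keeps $\rho_k$ nonnegative and does not increase it, and it preserves $U(s')\le CU(s)$. These are the only properties of the lower layer used in \eqref{apriori}, so Step 4 applies uniformly in $\nu$. As $\nu\to0$ with $t$ fixed, a subsequence of the solutions converges mode by mode away from $s=d$ in the lower layer. The limit is a small solution of the unmodified problem, and hence is the one found above. Since $w_1^\pm$ are uniformly Lipschitz, the modified $\mathsf m(t)$ converges to the original one. So for small $\nu$ it still changes sign and has a positive zero. The resulting flow has trivial homology. In each closed layer $\omega$ is a smooth function of $\psi$, so \eqref{lip} holds. This proves (c).
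\end{proof}

\end{document}
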